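\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\title{\textbf{Uniform $(d+1)$-bundles over the Grassmannian $G(d,n)$: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Du and Zhou's classification of uniform vector bundles of rank $d+1$ over $G(d,n)$ ($2\le d\le n-d$) in characteristic $0$. The proof covers all smaller ranks as well, and it does not use the classification of uniform bundles over projective spaces.
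\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$. By Grothendieck's theorem, a vector bundle over a projective space or a Grassmannian restricts to a direct sum of line bundles on each line. The bundle is called uniform if the degrees of the summands are the same for all lines. Homogeneous bundles are uniform, and the converse holds in low rank. Over $\PP^n$, uniform bundles of rank less than $n$ split, by Van de Ven (\cite{Ven}) and Sato (\cite{Sat}). The classification in rank $n$ was completed in 1980 by Elencwajg, Hirschowitz and Schneider (\cite{EHS}). The harder case of rank $n+1$ is due to Elencwajg (\cite{Ele}), Ellia (\cite{Ell}) and Ballico (\cite{Bal}).

Let $H_d$ and $Q_{n-d}$ be the universal subbundle and quotient bundle over the Grassmannian $G(d,n)$, where $d\le n-d$. In 1985, Guyot (\cite{Guy}) classified the uniform bundles of rank at most $d$ over $G(d,n)$. Mu\~noz, Occhetta and Sol\'a Conde (\cite{MOS}) later derived this result from the classification over projective spaces. For other homogeneous spaces, see \cite{FLL} and \cite{FZ}. In 2024, Du and Zhou (\cite{DZ}) settled the case of rank $d+1$. We reprove their theorem together with Guyot's.

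\begin{theorem}\label{main}
Let $2\le d\le n-d$ and let $E$ be a uniform bundle of rank at most $d+1$ over $G(d,n)$. Then $E$ is a direct sum of line bundles or, up to dualizing and tensoring with a line bundle, it is one of the following, where $b\in\ZZ$:
\begin{gather*}
H_d,\qquad H_d\oplus\OO(b),\qquad S^2H_2\ \ (d=2),\\
Q_{n-d}\ \ (n\le 2d+1),\qquad Q_{n-d}\oplus\OO(b)\ \ (n=2d),\qquad S^2Q_2\ \ (n=4).
\end{gather*}
\end{theorem}

\begin{corollary}\label{cor}
For $2\le d\le n-d$, a uniform bundle of rank at most $d+1$ over $G(d,n)$ is homogeneous.
\end{corollary}

The last two entries do not appear in the statement of \cite[Theorem 1.2]{DZ}, although they are found in Section 4 of that paper. They come from the duality automorphism of $G(d,2d)$ and have to be included.

Du and Zhou solve an equation for Chern polynomials in the Chow ring of the flag variety $F(d-1,d,d+1,n)$. The relations of this ring enter the equation when $n-d\le d+1$. For $n=2d$ they lead to a long case analysis, which relies on the computations of Guyot, Ellia and Ballico.

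We avoid that analysis by a geometric observation: a morphism from $\PP^a\times\PP^b$ to a Grassmannian of subspaces of $k^r$ factors through a projection if $r\le a+b$ (Lemma \ref{product}). This is an analogue of a theorem of Tango (\cite{Tan}), and it follows quickly from the Fulton--Hansen connectedness theorem. Together with a short computation for $G(2,4)$, it shows that the relative Harder--Narasimhan filtration of $E$ comes from $F(d-1,d,n)$ or from $F(d,d+1,n)$. On these smaller flag varieties the relations are harmless, and a single argument works for all $n$.

The plan of first eliminating one of the two families of maximal linear spaces is that of \cite[Section 4]{MOS} in rank $d$, where the elimination rests on \cite{EHS}. Our Section \ref{sec4} adapts ideas of \cite{Guy} and \cite{DZ}, which are credited where they occur and proved in full. The only result on uniform bundles that we quote is that a bundle which is trivial on all lines is trivial.

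\section{Preliminaries}

\subsection{Grassmannian and standard diagram}

From now on we only assume $2\le d\le n-2$. Let $V=k^n$ and let $G=G(d,n)$ be the variety of $d$-dimensional subspaces of $V$, with $\OO(1)=\det H_d^*$. Projective bundles parametrize one-dimensional subspaces, and subbundles have locally free quotients. Put
\[
Y=F(d-1,d,n)=\PP(H_d^*),\qquad Y'=F(d,d+1,n)=\PP(Q_{n-d}),
\]
and $U=F(d-1,d,d+1,n)=Y\times_GY'$. The projections form the diagram
\[
\xymatrix{
G(d-1,n) & Y\ar[l]_-{\pi}\ar[dr]_{q} & U\ar[l]_{pr_1}\ar[d]^{p}\ar[r]^{pr_2} & Y'\ar[dl]\\
 & & G. &
}
\]
The map $p$ identifies the fibers of $s\colon U\to F(d-1,d+1,n)$ with the lines of $G$, and
\[
p^{-1}(x)=\PP^{d-1}\times\PP^{n-d-1}\qquad (x\in G).
\]
The map $pr_1$ identifies the fibers of $s$ with the lines in the fibers $\PP^{n-d}$ of $\pi$.

Let $L=(H_d/H_{d-1})^*\subset q^*H_d^*$ be the tautological line bundle on $Y$. It restricts to $\OO(-1)$ on the fibers of $q$ and to $\OO(1)$ on the fibers of $\pi$. The relative tangent bundle of $q$ is $T_{Y/G}=L^{-1}\otimes\pi^*H_{d-1}^*$. For $m\ge1$ we have $q_*L^{-m}=S^mH_d$. So for every bundle $E$ over $G$, restriction to $L^m\subset q^*S^mH_d^*$ gives an isomorphism
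\begin{equation}\label{hom}
\Hom(S^mH_d^*,E)\cong\Hom(L^m,q^*E).
\end{equation}

Let $X_1,\dots,X_{d-1}$ be the Chern roots of $H_{d-1}^*$, let $X_d=c_1(L)$, and let $h_j$ be the sum of all monomials of degree $j$ in $X=(X_1,\dots,X_d)$. The usual presentation of the Chow ring of $G$ and the projective bundle formula (see \cite[Chapters 5 and 9]{EH}) give
\begin{equation}\label{chow}
\begin{aligned}
CH(G)&=\ZZ[X]^{\mathfrak S_d}/(h_{n-d+1},\dots,h_n),\\
CH(Y)&=\ZZ[X]^{\mathfrak S_{d-1}}/(h_{n-d+1},\dots,h_n),
\end{aligned}
\end{equation}
where $\mathfrak S_{d-1}$ permutes $X_1,\dots,X_{d-1}$. The Chern polynomial of a bundle $F$ of rank $e$ is $c_F(T)=\sum_j(-1)^jc_j(F)T^{e-j}$.

We quote three standard results.

\begin{lemma}[{\cite[Proposition 3.1]{DFG}, \cite[I, Theorem 3.2.1]{OSS}}]\label{trivial}
A vector bundle over a Grassmannian or a projective space which is trivial on every line is trivial.
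\end{lemma}

\begin{lemma}[Bott]\label{bott}
$H^1(G,\OO(j))=H^1(G,H_d(j))=H^1(G,H_d^*(j))=0$ for all $j\in\ZZ$.
\end{lemma}

Indeed, by Bott's theorem (\cite[Section 4.1]{Wey}), a twist of a Schur power of $H_d^*$ can have cohomology only in a degree divisible by $n-d\ge2$.

\begin{theorem}[Fulton--Hansen, \cite{FH}]\label{FH}
If $Z_1,Z_2\subset\PP^N$ are irreducible closed subvarieties with $\dim Z_1+\dim Z_2>N$, then $Z_1\cap Z_2$ is connected.
\end{theorem}

\subsection{Relative HN-filtration}

Let $E$ be a uniform bundle over $G$, with $E|_\ell\cong\bigoplus_{i\in\ZZ}\OO_\ell(i)^{\oplus r_i}$ for every line $\ell$. We index its relative HN-filtration by degree:
\[
HN^i=\mathrm{Im}\bigl[s^*s_*p^*(E(-i))\otimes p^*\OO(i)\longrightarrow p^*E\bigr].
\]
By base change, $HN^i$ is a subbundle of $p^*E$. On each fiber of $s$ it is the sum of the summands of degree at least $i$, so $HN^{i+1}\subset HN^i$. Twisting $E$ twists the filtration and shifts its indices. The filtration of $E^*$ consists of the annihilators of the $HN^i$.

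\begin{lemma}\label{descent}
Let $g\colon Z\to B$ be a projective bundle over a variety, let $K$ be a vector bundle over $B$, and let $F\subset g^*K$ be a subbundle of rank $e$. If $c_1(F)$ has degree $0$ on one fiber of $g$, then $F$ is the pullback of a subbundle of $K$. Otherwise, all the morphisms $g^{-1}(x)\to G(e,K_x)$ given by $t\mapsto F_t$ are finite.
\end{lemma}

\begin{proof}
The degree does not depend on the fiber, and these morphisms pull the Pl\"ucker bundle back to $\det F^*$. So they are all constant if the degree is $0$, and all finite otherwise. In the first case, the pullbacks of $F$ by local sections of $g$ glue to the required subbundle.
\end{proof}

\section{Descent of the relative HN-filtration}

\subsection{Morphisms from $\PP^a\times\PP^b$ to a Grassmannian}

Part (i) of the next lemma is Tango's theorem (\cite{Tan}), and its proof by two disjoint Schubert varieties is known (see \cite{MOS2} and \cite{OT}). Part (ii) is the key to the paper. Its proof uses the join construction, a familiar tool for studying subvarieties of products of projective spaces (compare \cite{Deb}).

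\begin{lemma}\label{product}
Let $W$ be a vector space of dimension $r$ and let $a,b\ge1$.

\emph{(i)} If $r\le a$, every morphism $\PP^a\to G(e,W)$ is constant.

\emph{(ii)} If $r\le a+b$, every morphism $\PP^a\times\PP^b\to G(e,W)$ factors through one of the two projections.
\end{lemma}

\begin{proof}
Denote the source by $M$ and the morphism by $t\mapsto S(t)\subset W$. For $v\in W$ and $\phi\in W^*$, the sets
\[
A(v)=\{t\in M: v\in S(t)\},\qquad B(\phi)=\{t\in M: S(t)\subset\ker\phi\}
\]
are zero loci of sections of bundles of ranks $r-e$ and $e$. If $\phi(v)\ne0$, any irreducible components $A$ of $A(v)$ and $B$ of $B(\phi)$ therefore satisfy
\begin{equation}\label{AB}
A\cap B=\emptyset,\qquad \dim A+\dim B\ge 2\dim M-r.
\end{equation}
If $S(t)\ne S(u)$, then general $v\in S(t)$ and $\phi\in S(u)^\perp$ satisfy $\phi(v)\ne0$, and we have $t\in A(v)$ and $u\in B(\phi)$. This proves (i), because (\ref{AB}) is impossible in $\PP^a$ when $r\le a$.

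For (ii), write $Z'\subset\PP^a$ and $Z''\subset\PP^b$ for the projections of a subvariety $Z\subset M$. We first show that (\ref{AB}) implies
\begin{equation}\label{alt}
A'\cap B'=\emptyset\quad\text{or}\quad A''\cap B''=\emptyset.
\end{equation}
Embed $\PP^a$ and $\PP^b$ as disjoint linear subspaces of $\PP^{a+b+1}$. For an irreducible closed $Z\subset M$, let $\widehat Z$ be the union of the lines $\overline{yz}$ with $(y,z)\in Z$. A point outside $\PP^a\cup\PP^b$ lies on exactly one line joining $\PP^a$ to $\PP^b$. Hence $\widehat Z$ is closed and irreducible of dimension $\dim Z+1$, and since $A\cap B=\emptyset$,
\[
\widehat A\cap\widehat B=(A'\cap B')\sqcup(A''\cap B'').
\]
As $\dim\widehat A+\dim\widehat B\ge a+b+2$, this set is connected by Theorem \ref{FH}. This gives (\ref{alt}).

Now suppose that $S$ factors through neither projection. Take general points $y_1,y_2\in\PP^a$ and $z_1,z_2\in\PP^b$, and consider the four corners
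\[
t_1=(y_1,z_1),\quad t_2=(y_2,z_2),\qquad u_1=(y_1,z_2),\quad u_2=(y_2,z_1).
\]
Then $S(t_i)\ne S(u_j)$ for all $i,j$. So general $v_i\in S(t_i)$ and $\phi_j\in S(u_j)^\perp$ satisfy $\phi_j(v_i)\ne0$ for all $i,j$. Choose components $A_i$ of $A(v_i)$ through $t_i$ and $B_j$ of $B(\phi_j)$ through $u_j$. Each of the four pairs $(A_i,B_j)$ satisfies (\ref{AB}) and (\ref{alt}).

Since $y_i\in A_i'\cap B_i'$, the sets $A_i''$ and $B_i''$ are disjoint. For $i\ne j$ we have $z_i\in A_i''\cap B_j''$, so $A_i'$ and $B_j'$ are disjoint. Hence
\[
\dim A_i''+\dim B_i''<b\quad(i=1,2),\qquad \dim A_i'+\dim B_j'<a\quad(i\ne j).
\]
Adding these four inequalities and using $\dim Z\le\dim Z'+\dim Z''$, we get
\[
\dim A_1+\dim B_1+\dim A_2+\dim B_2<2(a+b).
\]
But $\dim A_i+\dim B_i\ge a+b$ by (\ref{AB}), a contradiction.
\end{proof}

\subsection{Descent to $F(d-1,d,n)$ or $F(d,d+1,n)$}

\begin{proposition}\label{oneside}
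Let $E$ be a uniform bundle of rank $r$ over $G$. Suppose that $r\le n-2$, or that $n=4$ and $r=3$. Then the relative HN-filtration is the pullback of a filtration by subbundles over $Y$ or over $Y'$.
\end{proposition}

\begin{proof}
Fix $x\in G$. Each $HN^i$ gives a family of subspaces of $E_x$ parametrized by $p^{-1}(x)=\PP^{d-1}\times\PP^{n-d-1}$. We claim that each family depends on at most one of the two factors. For $r\le n-2$ this is Lemma \ref{product}(ii).

Let $n=4$ and $r=3$, so that $d=2$. After dualizing, we may assume that the subbundle $F=HN^i$ in question has rank one. Let $\sigma$ and $\tau$ be the pullbacks to $U$ of $c_1(T_{Y/G})$ and $c_1(T_{Y'/G})$. Then $1,\sigma,\tau,\sigma\tau$ is a basis of $CH(U)_\QQ$ over $CH(G)_\QQ$, and
\begin{align*}
\sigma^2&=c_1(H_2)^2-4c_2(H_2)=c_2(Q_2)-3c_2(H_2),\\
\tau^2&=c_1(Q_2)^2-4c_2(Q_2)=c_2(H_2)-3c_2(Q_2).
\end{align*}
These two classes are linearly independent, because $c_2(H_2),c_2(Q_2)$ is a basis of $CH^2(G)$. Write $c_1(F)$ as the sum of $\xi=\alpha\sigma+\beta\tau$, with $\alpha,\beta\in\QQ$, and a class from $CH^1(G)_\QQ$. The bundle $p^*E\otimes F^*$ has a nowhere vanishing section, so its third Chern class is zero. This reads
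\[
\xi^3+\gamma_1\xi^2+\gamma_2\xi+\gamma_3=0\qquad\text{with }\gamma_j\in CH^j(G)_\QQ.
\]
The coefficients of $\sigma$ and $\tau$ give
\[
\alpha(\alpha^2\sigma^2+3\beta^2\tau^2+\gamma_2)=0,\qquad \beta(3\alpha^2\sigma^2+\beta^2\tau^2+\gamma_2)=0.
\]
If $\alpha\beta\ne0$, then $\alpha^2\sigma^2=\beta^2\tau^2$, which is impossible. So $F$ has degree $0$ along one factor and is constant along it. The claim is proved.

Suppose that two of the families are nonconstant and depend on different factors. Let $W\subset E_x$ be the span of all members of the family of smaller rank. Since the filtration is nested and the two parameters are independent, $W$ is contained in every member of the other family. Thus one factor has a nonconstant morphism to a Grassmannian of $W$, and the other has one to a Grassmannian of $E_x/W$. Lemma \ref{product}(i) gives $r\ge d+(n-d)=n$, a contradiction.

So all the families are constant along the same factor, and Lemma \ref{descent} applies to $pr_1$ or to $pr_2$.
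\end{proof}

\section{Uniform $(d+1)$-bundles over $G(d,n)$}\label{sec4}

Up to the end of Proposition \ref{classify}, $E$ is a uniform bundle of rank
\[
r\le\min(d,n-d)+1
\]
with $HN^i=pr_1^*F^i$ for subbundles $F^i\subset q^*E$. These assumptions are preserved by twisting and dualizing. Put $\gr^i=F^i/F^{i+1}$. This bundle restricts to $\OO(i)^{\oplus r_i}$ on every line in a fiber of $\pi$.

\subsection{Chern polynomial of $q^*E$}

The factorization below is a variant of \cite[Proposition 4.1]{Guy}, and the count of orbits follows \cite[Section 3.1]{DZ}. Let $e_1,\dots,e_d$ be the standard basis of $\ZZ^d$ and let $\mathbf 1=e_1+\dots+e_d$.

\begin{proposition}\label{weights}
There is an $\mathfrak S_d$-invariant multiset $\Lambda$ of $r$ vectors in $\ZZ^d$ such that, for all $i$,
\begin{equation}\label{roots}
c_{\gr^i}(T)=\prod_{\lambda\in\Lambda,\ \lambda_d=i}(T-\lambda_1X_1-\dots-\lambda_dX_d).
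\end{equation}
Either $\Lambda$ consists of multiples of $\mathbf 1$ or, after twisting and possibly dualizing $E$,
\begin{equation}\label{Lambda}
\Lambda=\{me_1,\dots,me_d\}\quad\text{or}\quad\Lambda=\{me_1,\dots,me_d,\,b\mathbf 1\},\qquad m\ge1,\ b\in\ZZ.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{trivial}, $\gr^i\otimes L^{-i}$ is trivial on the fibers of $\pi$, so it is the pullback of a bundle over $G(d-1,n)$. Hence $c_{\gr^i}(T)$ is represented by a homogeneous polynomial of the form
\[
P_i(T-iX_d,X_1,\dots,X_{d-1}),
\]
of degree $r_i$ and with leading term $T^{r_i}$. The product $P(T,X)$ of these polynomials represents $c_{q^*E}(T)$. Its coefficients have degree at most $r\le n-d+1$ and represent classes from $G$. By (\ref{chow}), the only relations in these degrees are the integer multiples of $h_{n-d+1}$, which is itself symmetric. So the polynomial $P$ is symmetric in $X_1,\dots,X_d$.

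Let $f\in\QQ[T,X]$ be an irreducible factor of $P$. It is homogeneous, and we may take it monic in $T$. It divides one of the polynomials above, so it is a polynomial in $T-iX_d,X_1,\dots,X_{d-1}$ for some $i$. Thus $(\partial_{X_d}+i\partial_T)f=0$. The same applies to the factor obtained from $f$ by exchanging $X_j$ and $X_d$. So for each $j$ there is an integer $\lambda_j$ with $(\partial_{X_j}+\lambda_j\partial_T)f=0$. Hence $f$ is a polynomial in $T-\sum\lambda_jX_j$, and so it equals this linear form. It can divide $P_i(T-iX_d,X_1,\dots,X_{d-1})$ only for $i=\lambda_d$. Listing the factors of $P$ with multiplicity, we obtain $\Lambda$ and (\ref{roots}).

A vector with at least three distinct entries has an orbit of size at least $d(d-1)$, which exceeds $d+1$ because $d\ge3$ in that case. A vector with two distinct entries, each occurring at least twice, has an orbit of size at least $\binom d2$, which exceeds $d+1$ because then $d\ge4$. So an orbit in $\Lambda$ which is not a single multiple of $\mathbf 1$ has the form $\{a\mathbf 1+me_j:1\le j\le d\}$ with $m\ne0$. Such an orbit leaves room for at most one more vector, which must be a multiple of $\mathbf 1$. Finally, twisting by $\OO(-a)$ translates $\Lambda$ by $-a\mathbf 1$, and dualizing replaces $\Lambda$ by $-\Lambda$.
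\end{proof}

\subsection{Classification}

To bound $m$ we use the classical argument with the second fundamental form, as in the descent lemma of \cite[II, Section 2.1]{OSS}.

\begin{lemma}\label{diff}
The differential at $y$ of the morphism $q^{-1}(x)\to G(\mathrm{rk}\,F^i,E_x)$, $y\mapsto F^i_y$, takes values in the subspace
\[
\Hom(\gr^i_y,\gr^{i-1}_y)\subset\Hom(F^i_y,E_x/F^i_y).
\]
If $c_1(F^i)$ has nonzero degree on the fibers of $q$, then $r_ir_{i-1}\ge d-1$.
\end{lemma}

\begin{proof}
These differentials form a homomorphism $T_{Y/G}\to\sHom(F^i,q^*E/F^i)$ over $Y$. Restrict it to a line through $y$ in a fiber of $\pi$. The source becomes $\OO(-1)^{\oplus(d-1)}$. In the target, the summands of degree $-1$ form $\sHom(\gr^i,\gr^{i-1})$, and all other summands have degree at most $-2$. This proves the first assertion. If the degree is nonzero, the morphism is finite by Lemma \ref{descent}. In characteristic $0$ its differential is then injective at a general point, which gives the inequality.
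\end{proof}

Case 3 of the next proof uses the same constructions as \cite[Section 3.2]{DZ} and \cite[Proposition 3.5]{EHS}.

\begin{proposition}\label{classify}
The bundle $E$ is a direct sum of line bundles or, up to twisting and dualizing, it is $H_d^*$, or $H_d^*\oplus\OO(b)$ for some $b\in\ZZ$, or $S^2H_2^*$ with $d=2$.
\end{proposition}

\begin{proof}
On a fiber of $q$, the class $X_1+\dots+X_d$ vanishes and $X_d$ has degree $-1$.

\medskip\noindent\textbf{Case 1: $\Lambda$ consists of multiples of $\mathbf 1$.}
By (\ref{roots}) and Lemma \ref{descent}, the $F^i$ come from a filtration of $E$ by subbundles. Its quotients are $\OO(i)^{\oplus r_i}$ by Lemma \ref{trivial}, and it splits by Lemma \ref{bott}.

\medskip
We may now assume (\ref{Lambda}). The splitting type of $E$ consists of one entry $m$, of $d-1$ entries $0$ and, if $r=d+1$, of one further entry $b$. For $1\le i\le m$, the class $c_1(F^i)$ has degree $-m$ on the fibers of $q$, so Lemma \ref{diff} gives
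\begin{equation}\label{ineq}
r_ir_{i-1}\ge d-1\qquad(1\le i\le m).
\end{equation}

\noindent\textbf{Case 2: $m\ge2$.}
By (\ref{ineq}), each of $1,\dots,m-1$ occurs in the splitting type. So $r=d+1$, $m=2$ and $b=1$. Then $r_2r_1=1$, and (\ref{ineq}) gives $d=2$. By (\ref{roots}) we have $F^2\cong L^2$. So (\ref{hom}) gives a homomorphism $\psi\colon S^2H_2^*\to E$ whose image at $x\in G$ contains $F^2_y$ for all $y\in q^{-1}(x)$.

Consider the curve $y\mapsto\PP(F^2_y)$ in the plane $\PP(E_x)$. By Lemma \ref{diff}, its tangent line at a general $y$ is $\PP(F^1_y)$. This line varies with $y$, because $F^1$ has degree $-2$ on $q^{-1}(x)$. So the curve is not contained in a line, and $\psi$ is surjective at every $x$. Both bundles have rank $3$, hence $E\cong S^2H_2^*$.

\medskip\noindent\textbf{Case 3: $m=1$.}
If $r=d$ or $b\le0$, then $F^1\cong L$ by (\ref{roots}). The homomorphism $H_d^*\to E$ given by (\ref{hom}) is injective on every fiber, since every one-dimensional subspace of a fiber of $H_d^*$ is some $L_y$. Its cokernel is zero or a line bundle, and the extension splits by Lemma \ref{bott}.

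If $r=d+1$ and $b\ge1$, then $F^1$ has rank $2$, with Chern roots $X_d$ and $b(X_1+\dots+X_d)$. On a fiber $\PP^{d-1}$ of $q$, its dual is globally generated with $c_1=1$ and $c_2=0$. A general section of this dual therefore vanishes nowhere, and the quotient is $\OO(1)$. Since $H^1(\PP^{d-1},\OO(-1))=0$, we get
\[
F^1|_{q^{-1}(x)}\cong\OO\oplus\OO(-1)\qquad\text{for all }x\in G.
\]
By base change, $N=q_*F^1$ is a line subbundle of $E$, and $F^1/q^*N$ is a line subbundle of $q^*(E/N)$. The latter has degree $-1$ on the fibers of $q$, so it is isomorphic to $L\otimes q^*\OO(j)$ for some $j$. As above, (\ref{hom}) gives a homomorphism $H_d^*(j)\to E/N$ which is injective on every fiber. It is an isomorphism because both ranks are $d$. By Lemma \ref{bott}, $E\cong H_d^*(j)\oplus N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Let $2\le d\le n-d$ and let $E$ be uniform of rank $r\le d+1$. If $n-d\ge3$, then $r\le n-2$. Otherwise $n=4$ and $r\le3$. So Proposition \ref{oneside} applies.

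If the relative HN-filtration comes from $Y$, then Proposition \ref{classify} shows that $E$ splits or belongs, up to dual and twist, to the first row of the list.

If it comes from $Y'$, we use the isomorphism $G(d,V)\cong G(n-d,V^*)$ which sends a subspace to its annihilator. It preserves lines, exchanges the roles of $Y$ and $Y'$, and identifies the universal subbundle of $G(n-d,V^*)$ with $Q_{n-d}^*$. The bound $r\le\min(d,n-d)+1$ is unchanged. By Proposition \ref{classify}, $E$ splits or is, up to dual and twist, one of $Q_{n-d}$, $Q_{n-d}\oplus\OO(b)$ and $S^2Q_2$, the last with $n-d=2$. The inequalities $r\le d+1$ and $2\le d\le n-d$ give the conditions on $n$ in the second row.

Finally, all these bundles are $GL(V)$-equivariant, hence homogeneous.
\end{proof}

\end{document}
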